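\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}

\begin{document}

\title[Anomalous Perona--Malik diffusion]{Terminal time and energy identity for anomalous Perona--Malik diffusion in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one-dimensional Neumann problems of the Perona--Malik type, Kim and Yan found weak solutions that converge to a constant, with gradient blow-up and vanishing time-averaged energy, at an undetermined time $T\in(0,\infty]$. We show that $T$ must be infinite: no nonconstant weak solution converges faster than exponentially. For every nonconstant initial datum, we then construct solutions that converge at the rate of the linearized equation, whose gradient grows faster than any given function, and whose energy tends to zero without averaging. Blow-up with vanishing energy can also be placed at any finite time. For smooth nondegenerate fluxes, including both Perona--Malik functions, our solutions satisfy the energy identity of the gradient flow at every time. A uniqueness theorem shows that two stronger admissibility conditions cannot be met for all data.
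\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial-boundary value problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=(\sigma(u_x))_x&\mbox{in $\Omega\times(0,T)$,}\\
u=u_0&\mbox{on $\Omega\times\{t=0\}$,}\\
\sigma(u_x)=0&\mbox{on $\partial\Omega\times(0,T)$,}
\end{array}\right.
\end{equation}
where $\Omega=(0,L)$, $T\in(0,\infty]$, and the flux $\sigma$ is modelled on the functions
\begin{equation}\label{PM}
\sigma(s)=\frac{s}{1+s^2}\quad\mbox{and}\quad\sigma(s)=se^{-s^2/2}
\end{equation}
of Perona and Malik \cite{PM}. With $W(s)=\int_0^s\sigma$ and $\E(f)=\int_\Omega W(f')\,dx$, smooth solutions obey the \emph{energy identity}
\begin{equation}\label{EI}
\E(u(\cdot,t))+\int_0^t\!\!\int_\Omega u_t^2\,dxdt'=\E(u_0),
\end{equation}
which expresses that (\ref{P}) is the gradient flow of $\E$.

The equation is backward parabolic for large slopes, and global classical solutions need not exist \cite{KK}. Write $\Omega_\tau=\Omega\times(0,\tau)$. As in \cite{KY}, a \emph{weak solution} is a function $u$ that is Lipschitz on $\bar\Omega_\tau$ for each $\tau<T$ and satisfies
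\[
\int_\Omega\big(u(x,\tau)\varphi(x,\tau)-u_0(x)\varphi(x,0)\big)dx=\int_{\Omega_\tau}\big(u\varphi_t-\sigma(u_x)\varphi_x\big)dxdt
\]
for all $\tau<T$ and $\varphi\in C^\infty(\bar\Omega_\tau)$.

Zhang \cite{Zh} obtained infinitely many weak solutions by treating (\ref{P}) as a differential inclusion, and Kim and Yan extended the method to all dimensions \cite{KY1,KY2}. The result closest to ours is \cite[Theorem 2.6]{KY}. For each nonconstant $u_0$, it provides some $T\in(0,\infty]$, times $t_j\nearrow T$, and infinitely many weak solutions, classical near the lateral boundary, such that
\begin{gather}
\|u(\cdot,t)-\bar u_0\|_{L^\infty(\Omega)}\to0\quad\mbox{as $t\nearrow T$},\label{KYa}\\
\|u_x\|_{L^\infty(\Omega\times(t_j,t_{j+1}))}\to\infty,\qquad
\frac1{t_{j+1}-t_j}\int_{t_j}^{t_{j+1}}\E(u(\cdot,t))\,dt\to0.\label{KYb}
\end{gather}
Here $\bar u_0$ is the mean of $u_0$. That theorem does not decide whether $T$ is finite, whether (\ref{KYb}) holds at individual times, or whether such behavior is compatible with (\ref{EI}). We answer these three questions, the last one for smooth nondegenerate fluxes.

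Recently, Caselli, Freguglia and Picenni \cite{CFP} proved that the fourth order regularization of the Perona--Malik equation can lose energy very rapidly while the profile hardly moves. They also showed that, for data with backward slopes, its limits are never locally Lipschitz weak solutions. Our solutions with finite $T$ display a similar loss of energy within the class of weak solutions.

From \cite{Zh,KY} we take the use of increasing modifications of $\sigma$, their iteration, and the Baire category framework. The idea of solving an inclusion on every time slice, in order to test energy criteria, comes from the work of De Lellis and Sz\'ekelyhidi \cite{DS} on the Euler equations. We replace the transition gauge of \cite{KY} by a relaxed energy that is affine in $u_x$. The main work is to build subsolutions along which this energy decreases strictly faster than (\ref{EI}) requires. Oscillations of $u_t$ then absorb the surplus. Our lower bound on decay combines Angenent's theorem \cite{An} with the determinants of Karlin and McGregor \cite{KM}. Zero numbers are known to control decay for uniformly parabolic equations with regular leading coefficient; see \cite{CLM}. In our case the coefficient $\sigma(u_x)/u_x$ is only measurable and may degenerate as $t\nearrow T$.

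The results are stated in Section \ref{s:main}. Section \ref{s:pre} collects the tools and proves the uniqueness theorem. Section \ref{s:lower} proves the lower bound. Subsolutions are constructed in Section \ref{s:sub} and turned into weak solutions in Section \ref{s:baire}. The density lemma needed there is proved in Section \ref{s:density}.

\section{Statement of main results}\label{s:main}

We write $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $u(t)=u(\cdot,t)$. Our hypotheses on $\sigma\in C(\R)$ are those of \cite{KY}: for some $s_1<0<s_2$,
\begin{itemize}
\item[(a)] $\sigma\in C^3(s_1,s_2)$, $\sigma'>0$ in $(s_1,s_2)$, and $\sigma(0)=0$,
\item[(b)] $\sigma$ is strictly decreasing on $(-\infty,s_1]$ and on $[s_2,\infty)$,
\item[(c)] $\sigma(s)\to0$ as $s\to\pm\infty$.
\end{itemize}
We call $\sigma$ \emph{regular} if, in addition, $\sigma\in C^\infty(\R)$, its only critical points are $s_1,s_2$, and $\sigma''(s_1)\sigma''(s_2)\neq0$. Set
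\[
\Lambda=\sup_{s\ne0}\frac{\sigma(s)}s<\infty,\qquad\gamma_0=\frac{\sigma'(0)\pi^2}{L^2}.
\]
Both functions in (\ref{PM}) are regular and have $\Lambda=\sigma'(0)$.

Throughout, $u_0\in C^{2+\alpha}(\bar\Omega)$, with $0<\alpha<1$, is \emph{nonconstant} and satisfies $u_0'(0)=u_0'(L)=0$. It is \emph{subcritical} if $s_1<u_0'<s_2$ on $\bar\Omega$, and \emph{transcritical} if $u_0'$ takes a value outside $[s_1,s_2]$.

\subsection{The terminal time}

\begin{thm}[No stabilization in finite time]\label{t:lower}
Let $T\in(0,\infty]$, and let $u$ be any weak solution to (\ref{P}). There exist $c,\gamma>0$ such that
\[
\|u(t)-\bar u_0\|_1\ge ce^{-\gamma t}\quad\forall t\in[0,T).
\]
In particular, (\ref{KYa}) forces $T=\infty$. If $u_0$ is monotone, one can take $\gamma=\Lambda\pi^2/L^2$ and $c$ depending only on $u_0$.
\end{thm}

\subsection{Blow-up solutions with vanishing energy}

\begin{thm}[Anomalous blow-up with the energy identity]\label{t:main}
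Let $T\in(0,\infty]$ and $R\in C([0,T))$ be arbitrary. There exist $t_*\in(0,T)$, an open set $O\subset\R^2$ containing $\partial\Omega\times[0,T)$, and infinitely many weak solutions $u$ to (\ref{P}) with the following properties:
\begin{itemize}
\item[(1)] $u\in C^{2+\alpha,1+\alpha/2}(\overline{O\cap\Omega_\tau})$ for all $\tau<T$, and $u\in C((0,T);W^{1,p}(\Omega))$ for all $p<\infty$,
\item[(2)] $\|u_x(t)\|_\infty\ge R(t)$ for every $t\in[t_*,T)$,
\item[(3)] $\E(u(t))\to0$ as $t\nearrow T$,
\item[(4)] if $T=\infty$, then for some $C>0$ and every $t\ge0$,
\[
\|u(t)-\bar u_0\|_\infty\le Ce^{-\gamma_0t},\qquad\E(u(t))\le Ce^{-2\gamma_0t},
\]
\item[(5)] if $\sigma$ is regular, then (\ref{EI}) holds for every $t\in[0,T)$,
\item[(6)] if $\sigma$ is regular and $u_0\in C^4(\bar\Omega)$ is transcritical, then moreover $u\in C([0,T);W^{1,p}(\Omega))$ for all $p<\infty$.
\end{itemize}
\end{thm}

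Taking $T=\infty$ and $R(t)\to\infty$ gives \cite[Theorem 2.6]{KY} under its original hypotheses, for every increasing sequence $t_j\to\infty$.

\subsection{Uniqueness for subcritical data}

A subcritical datum has a global classical solution, whose slope stays in the range of $u_0'$; see \cite{KK} and \cite[Theorem 2.3]{KY}. By Theorem \ref{t:main}, the identity (\ref{EI}) does not select this solution when $\sigma$ is regular. For $0\le\phi\in C^1(\bar\Omega)$, consider the inequality
\begin{equation}\label{LEI}
\int_\Omega\phi W(u_x(t))\,dx+\int_{\Omega_t}\big(\phi u_t^2+\phi'\sigma(u_x)u_t\big)dxdt'\le\int_\Omega\phi W(u_0')\,dx,
\end{equation}
which is an equality for smooth solutions.

\begin{thm}[Selection of the classical solution]\label{t:unique}
Let $u_0$ be subcritical. A weak solution $u$ coincides with the classical solution if either
\begin{itemize}
\item[(i)] $u\in C([0,T);W^{1,1}(\Omega))$ and (\ref{LEI}) holds with $\phi\equiv1$ for a.e.\ $t$, or
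\item[(ii)] for each $0\le\phi\in C^1(\bar\Omega)$, (\ref{LEI}) holds for a.e.\ $t$.
\end{itemize}
\end{thm}

\subsection{Remarks}
\begin{itemize}
\item(\emph{Optimal rate}) If $\Lambda=\sigma'(0)$, as in (\ref{PM}), and $u_0$ is monotone, then by Theorem \ref{t:lower} no weak solution converges to $\bar u_0$ at a better rate than that in (4).
\item(\emph{A threshold for uniqueness}) Let $\sigma$ be regular and $u_0\in C^4(\bar\Omega)$. Among weak solutions in $C([0,T);W^{1,1}(\Omega))$ satisfying (\ref{EI}), there is exactly one if $u_0$ is subcritical, and there are infinitely many if $u_0$ is transcritical. Thus (6) cannot be extended to subcritical data. For such data, (5) cannot be upgraded to the local inequality in (ii) either.
\item(\emph{What is left open}) We do not decide the preceding uniqueness question for data that are neither subcritical nor transcritical. Nor do we determine the best $\gamma$ for non-monotone data, whether (5) holds without regularity of $\sigma$, or whether (ii) can be achieved for general transcritical data.
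\end{itemize}

\section{Preliminaries and proof of uniqueness}\label{s:pre}

\subsection{The flux of a weak solution}\label{s:flux}

Let $u$ be a weak solution, and set
\begin{equation}\label{v}
v(x,t)=\int_0^x(u(y,t)-\bar u_0)\,dy,\qquad q(x,t)=\int_0^xu_t(y,t)\,dy,\qquad v_0=v(\cdot,0).
\end{equation}
Then $v=0$ on $\partial\Omega\times[0,T)$, $v_{xx}=u_x$ and $v_t=q$. By the weak formulation, almost every time $t$ is \emph{good} in the following sense: $\sigma(u_x(t))=q(t)$ a.e.\ in $\Omega$, $q(t)=0$ on $\partial\Omega$, and $q(t)$ has Lipschitz constant at most $\|u_t\|_{L^\infty(\Omega_\tau)}$ for each $\tau\in(t,T)$.

\subsection{Relaxed energy}

For $r\in[\sigma(s_1),\sigma(s_2)]\setminus\{0\}$, let $g(r)\in[s_1,s_2]$ and $G(r)\notin(s_1,s_2)$ be the solutions of $\sigma(s)=r$. They are continuous in $r$, and $|G(r)|\to\infty$ as $r\to0$. Let $K$ be the graph of $\sigma$, and let
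\[
U=\{(s,r)\,|\,s\ne0,\ 0<r/\sigma(s)<1\}.
\]
This open set consists of the points $(s,r)$ with $s$ strictly between $g(r)$ and $G(r)$. Define
\[
m(r)=\int_0^1\sigma\big((1-\theta)g(r)+\theta G(r)\big)d\theta,\qquad V(s,r)=W(g(r))+m(r)(s-g(r)),
\]
with $m(0)=V(0,0)=0$. So $V(\cdot,r)$ is the affine function that agrees with $W$ at $g(r)$ and $G(r)$. We have $m(r)/r>1$ whenever $g(r)\ne G(r)$, and $m(r)\to0$ as $r\to0$ by (c). Since $W(g(r))\le rg(r)$,
\begin{equation}\label{V1}
V(s,\sigma(s))=W(s),\qquad 0<V(s,r)\le|m(r)s|\ \mbox{ on }(K\cup U)\setminus\{(0,0)\}.
\end{equation}

Suppose $\sigma$ is regular. Then $V$ extends smoothly to $\R\times(\R\setminus\{0\})$. This needs checking only at $r=\sigma(s_i)$. Near $s_2$, choose a smooth coordinate $s=s(\xi)$ with $\sigma=\sigma(s_2)-\xi^2$. The two coefficients of $V(\cdot,r)$ are smooth symmetric functions of $s(\xi)$ and $s(-\xi)$. They are therefore even in $\xi$, and a smooth even function is a smooth function of $\xi^2$ \cite{Wh}. The same applies at $s_1$. Differentiating the equality in (\ref{V1}) gives $V_r(s,\sigma(s))\sigma'(s)=\sigma(s)-m(\sigma(s))$, whence
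\begin{equation}\label{V2}
sV_r(s,\sigma(s))\ \begin{cases}<0&\mbox{if $s\in(s_1,s_2)\setminus\{0\}$,}\\>0&\mbox{if $s\notin[s_1,s_2]$.}\end{cases}
\end{equation}

\subsection{Parabolic equations}

We use the following classical facts \cite{LSU,Ln}. Suppose that $A(x,t,s)-s$ and its $(x,s)$-derivatives up to order three are continuous, bounded and Lipschitz in $t$ on $\bar\Omega_\tau\times\R$. Suppose also that $\inf A_s>0$ and $A(x,t,0)=0$ for $x\in\partial\Omega$. Then
\begin{equation}\label{PA}
u_t=(A(x,t,u_x))_x,\qquad u_x|_{\partial\Omega}=0,\qquad u(0)=u_0
\end{equation}
has a unique solution in $C^{2+\alpha,1+\alpha/2}(\bar\Omega_\tau)$. Its slope $w=u_x$ lies in $C^{2,1}(\bar\Omega\times(0,\tau])$ and solves
\begin{equation}\label{w}
w_t=A_sw_{xx}+A_{ss}w_x^2+2A_{xs}w_x+A_{xx},\qquad w|_{\partial\Omega}=0.
\end{equation}
If $A=A(s)$, the range of $w(t)$ is nonincreasing in $t$, and $\|w(t)\|_\infty\to0$ as $t\to\infty$ \cite[Theorem 3.1]{KY}.

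We also need Angenent's theorem \cite{An}, in a special case of the form given in \cite[Lemma 2.1]{DLZ}.

\begin{thm}\label{t:ang}
Let $q$ be a bounded classical solution of $q_t=aq_{xx}$ on $[x_1,x_2]\times[t_1,t_2]$, where $a>0$ and $a,1/a,a_t,a_x,a_{xx}$ are bounded. Assume that $q(t_1)\not\equiv0$ and that each $q(x_i,\cdot)$ is $C^1$ and either identically zero or nowhere zero. Then $q(t_2)$ has finitely many zeros in $[x_1,x_2]$.
\end{thm}

\subsection{Proof of Theorem \ref{t:unique}}

We use the relative energy method \cite{Da}. The point is to obtain coercivity although $W$ is not convex. Fix $\tau<T$ and work on $\Omega_\tau$. Let $\hat u$ be the classical solution, $\hat q=\sigma(\hat u_x)$ and $z=u-\hat u$. Local Schauder estimates for $\hat q_t=\sigma'(\hat u_x)\hat q_{xx}$, on cylinders of radius comparable to $\sqrt t$, give $|\hat u_{xt}|\le Ct^{-1/2}$. Put
\[
W(p|s)=W(p)-W(s)-\sigma(s)(p-s),\qquad\mathcal R(t)=\int_\Omega\phi\,W(u_x|\hat u_x)\,dx.
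\]
As $q$ and $\hat q$ vanish on $\partial\Omega$ and $z_t=(q-\hat q)_x$, for a.e.\ $t$ we have
\begin{gather*}
\frac d{dt}\int_\Omega\phi\hat qz_x=\int_\Omega\big(\phi\hat q_tz_x-(\phi\hat q)_xz_t\big),\\
-\int_\Omega\phi\hat u_tz_t=\int_\Omega(\phi\hat u_t)_x(q-\hat q).
\end{gather*}
Combine these with (\ref{LEI}) and the corresponding equality for $\hat u$ to get
\[
\mathcal R(t)\le\int_{\Omega_t}\Big(-\phi z_t^2-\phi'(q-\hat q)z_t+\phi\hat u_{xt}\big(q-\hat q-\sigma'(\hat u_x)z_x\big)\Big).
\]
The slope $\hat u_x$ stays in a compact interval $I_0\subset(s_1,s_2)$. Hence $|q-\hat q|\le C|z_x|$, and the last bracket is $O(z_x^2)$. For $\phi=e^{-kx}$ with $k\ge0$, Young's inequality gives
\begin{equation}\label{gron}
\mathcal R(t)\le C_k\int_0^t(t')^{-1/2}\|z_x(t')\|_2^2\,dt'\quad\mbox{for a.e. }t.
\end{equation}

The quotient $W(p|s)/(p-s)^2$ extends continuously to $\R\times I_0$. It is positive where $\sigma(p)=\sigma(s)$: either $p=s$, or $s=g(r)$, $p=G(r)$ and $W(p|s)=(m(r)-r)(p-s)>0$. By compactness there are $c,\eta>0$ such that
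\begin{equation}\label{coer}
W(u_x|\hat u_x)\ge cz_x^2\quad\mbox{wherever }|q-\hat q|\le\eta.
\end{equation}

In case (i), $\sigma(u_x(t))$ is continuous in $t$ with values in $L^1(\Omega)$ and is uniformly Lipschitz at good times. So we may take $q$ continuous on $\bar\Omega_\tau$. If $z=0$ up to a time $t_0\in[0,\tau)$, then $|q-\hat q|\le\eta$ up to a later time. By (\ref{gron}) with $k=0$, (\ref{coer}) and Gronwall's lemma, $z=0$ up to that time. Thus $z\equiv0$.

In case (ii), it suffices to find $k$ and $c'>0$ such that $\mathcal R\ge c'\|z_x\|_2^2$ at all good times. If $\|q-\hat q\|_\infty\le\eta$, this follows from (\ref{coer}). Otherwise let $x_1$ be the first point where $|q-\hat q|=\eta$. The function $q-\hat q$ is uniformly Lipschitz and vanishes at $0$. So $|q-\hat q|\ge\eta/2$ on an interval $[x_1-l,x_1]\subset\Omega$, with $l>0$ independent of time. By (\ref{coer}), $W(u_x|\hat u_x)\ge c_1>0$ there, and $W(u_x|\hat u_x)\ge0$ on $[0,x_1]$. Everywhere we have $W(u_x|\hat u_x)\ge-C$. Therefore
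\[
\mathcal R\ge e^{-kx_1}(c_1l-C/k)\ge e^{-kL}c_1l/2
\]
for a fixed large $k$. Since $z_x$ is bounded, the proof is complete.\qed

\subsection{Subsolutions and density lemma}\label{s:class}

For a pair of functions $(u,q)$, define the \emph{relaxed energy} and the \emph{surplus} by
\[
E(t)=\int_\Omega V(u_x,q)\,dx,\qquad S(t)=-E'(t)-\|u_t(t)\|_2^2.
\]
For the pair $(u^*,q^*)$ we write $E^*$ and $S^*$.

\begin{defn}\label{d:sub}
A \emph{subsolution} is a pair $(u^*,q^*)$ such that, for each $\tau<T$:
\begin{itemize}
\item[(S1)] $u^*\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_\tau)$, $q^*\in C(\bar\Omega_\tau)$, $u^*_t=q^*_x$, $q^*|_{\partial\Omega}=0$, $u^*(0)=u_0$, and $(u_x^*,q^*)\in K\cup U$ everywhere.
\item[(S2)] The open set $Q=\{(x,t)\in\Omega_T\,|\,(u_x^*,q^*)\in U\}$ and its time slices $Q_t$ satisfy $\inf_{Q\cap\Omega_\tau}|q^*|>0$ and $\inf_{0<t<\tau}|Q_t|>0$.
\end{itemize}
When $\sigma$ is regular, we also require:
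\begin{itemize}
\item[(S3)] $E^*(0)=\E(u_0)$, and $[0,T)$ has a locally finite subdivision into compact intervals $I$, called \emph{stages}, such that $u_x^*,q^*\in C^1(\bar\Omega\times(I\setminus\{0\}))$ and $S^*$ is positive and bounded on $I\setminus\{0\}$.
\end{itemize}
\end{defn}

At a common endpoint of two stages, inequalities involving $E'$ refer to both one-sided derivatives.

Fix a subsolution and positive continuous functions $\epsilon,B$ on $[0,T)$ with $\epsilon\le|q^*|/2$ in $Q$ and $B(t)>\|u_t^*(t)\|_\infty$. If $\sigma$ is regular, fix also $N\in C([0,T))$ with $N>|(E^*)'|$ on $(0,T)$, and enlarge $B$ so that
\begin{equation}\label{B}
B(t)^2|Q_t|\ge9N(t)\quad(0<t<T).
\end{equation}
The \emph{admissible class} $\mathcal A$ consists of the pairs $(u,q)=(u^*+\psi_x,q^*+\psi_t)$, with $\psi\in C_c^\infty(Q)$, such that
\[
(u_x,q)\in U,\quad|u-u^*|+|q-q^*|<\epsilon,\quad|u_t|<B\qquad\mbox{in }Q
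\]
and, if $\sigma$ is regular,
\[
\|u_t(t)\|_2^2<-E'(t)<N(t)\quad(0<t<T).
\]
Clearly $(u^*,q^*)\in\mathcal A$. Let $\mathfrak X$ be the closure of $\mathcal A$ under locally uniform convergence on $\bar\Omega\times[0,T)$. It is completely metrizable.

Choose a continuous function $\chi_Q:\bar\Omega\times[0,T)\to[0,1]$ that equals $1$ on $Q$ and is supported in $\{q^*\ne0\}$. For $I=[a,b]\subset(0,T)$, set
\begin{gather*}
J(t)=\int_\Omega\chi_Q\,(u_x-g(q))(G(q)-u_x)\,dx,\qquad J_I=\sup_IJ,\\
H_I=E(a)-E(b)-\int_a^b\|u_t\|_2^2\,dt.
\end{gather*}

\begin{lem}[Density lemma]\label{l:density}
For each such $I$ and each $\delta>0$, the pairs in $\mathcal A$ with $J_I<\delta$ are dense in $\mathfrak X$. If $\sigma$ is regular, so are those with $H_I<\delta$.
\end{lem}

The proof is given in Section \ref{s:density}.

\section{No stabilization in finite time}\label{s:lower}

This section proves Theorem \ref{t:lower}. We start with a linear estimate whose constants do not involve a lower bound for the diffusion coefficient.

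\begin{lem}\label{l:det}
Let $a$ be measurable on $\Omega\times(t_0,\tau)$, with $\inf a>0$ and $a\le\Lambda$. Let $v$ be continuous on $\bar\Omega\times[t_0,\tau]$, with $v_t,v_{xx}\in L^\infty$, $v_t=av_{xx}$ a.e., and $v|_{\partial\Omega}=0$. If $v(t_0)$ has finitely many zeros, then
\[
\|v(t)\|_\infty\ge ce^{-\gamma(t-t_0)}\quad(t_0\le t\le\tau),
\]
where $c,\gamma>0$ depend only on $v(t_0)$ and $\Lambda$. If $|v(x,t_0)|\ge c_0\sin(\pi x/L)$ with $c_0>0$, one can take $c=c_0$ and $\gamma=\Lambda\pi^2/L^2$.
\end{lem}

\begin{proof}
Take smooth $a_n\to a$ a.e.\ with $\inf a\le a_n\le\Lambda$, and let $v_n$ solve the problem with coefficient $a_n$ and the same initial value. Multiplying the equation for $v_n-v$ by $(v_n-v)_{xx}$ gives
\[
\sup_t\|(v_n-v)_x\|_2\le C\|(a_n-a)v_{xx}\|_{L^2(\Omega\times(t_0,\tau))}\to0.
\]
We may thus assume that $a$ is smooth.

Let $0=x_0<\dots<x_n=L$ be the zeros of $v(t_0)$. Let $z_j$ be the solution with initial value $f_j=|v(t_0)|\mathbf 1_{[x_{j-1},x_j]}$. Then $v=\sum_j\pm z_j$ and $|z_j|\le\|v(t_0)\|_\infty$. On the simplex $0\le y_1\le\dots\le y_n\le L$, the function
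\[
D(y,t)=\det\big(z_j(y_i,t)\big)_{i,j=1}^n
\]
solves $D_t=\sum_ia(y_i,t)D_{y_iy_i}$ and vanishes on the boundary. Since the supports of the $f_j$ are ordered, $D(y,t_0)=\prod_if_i(y_i)$. Hence $D\ge0$ by the maximum principle.

Choose intervals $[\xi_i,\xi_i+l_i]\subset(x_{i-1},x_i)$, and put $\gamma=\Lambda\pi^2\sum_il_i^{-2}$. On the product of these intervals,
\[
\underline D=c_1e^{-\gamma(t-t_0)}\prod_i\sin\frac{\pi(y_i-\xi_i)}{l_i}
\]
is a subsolution of the same equation, because $a\le\Lambda$. For small $c_1>0$ it lies below $D$ on the parabolic boundary. Thus $\max_yD(y,t)\ge c_1e^{-\gamma(t-t_0)}$.

On the other hand, replacing $z_1$ by $v$ changes at most the sign of $D$. So $|D|\le n!\,\|v(t)\|_\infty\|v(t_0)\|_\infty^{n-1}$, which proves the first assertion. For the second, compare $\pm v$ directly with $c_0e^{-\Lambda\pi^2(t-t_0)/L^2}\sin(\pi x/L)$.
\end{proof}

To verify the hypothesis on zeros, we show that a weak solution is classical where its flux is small. The bound on $q_x=u_t$ is used in a related way in the proof of \cite[Theorem 1.4]{CFP}.

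\begin{lem}\label{l:zeros}
Let $u$ be a weak solution, and let $t_0\in(0,T)$ be a good time at which $u(t_0)$ is nonconstant. Then $q(t_0)$ and $v(t_0)$ have finitely many zeros.
\end{lem}

\begin{proof}
Fix $\tau\in(t_0,T)$ and $M$ with $|u_x|,|u_t|\le M$ in $\Omega_\tau$. There is $c>0$ such that $c\le\sigma(s)/s\le\Lambda$ for $0<|s|\le M$.

Let $\delta>0$ be small, and let $\Sigma\subset\bar\Omega$ be an interval of length $\delta$ containing a point where $|q(t_0)|\le\delta$. Then $|u_x(t_0)|\le(1+M)\delta/c$ a.e.\ in $\Sigma$. If $|t-t_0|\le\delta^2$, the means of $u_x(t)$ and $u_x(t_0)$ over $\Sigma$ differ by at most $2M\delta$. If $t$ is also good, then either $q(t)$ vanishes somewhere in $\Sigma$, or $u_x(t)$ has one sign there and $|u_x|\ge|q|/\Lambda$. In both cases $\inf_\Sigma|q(t)|\le C\delta$. The Lipschitz bound on $q(t)$ now gives
\begin{equation}\label{small}
|u_x|\le C\delta\quad\mbox{a.e. in }\Sigma\times[t_0-\delta^2,t_0+\delta^2],
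\end{equation}
with $C$ independent of $\delta$. Fix $\delta<\|q(t_0)\|_\infty$ so small that $[-C\delta,C\delta]\subset(s_1,s_2)$.

Given a zero of $q(t_0)$, let $[x_1,x_2]$ be the closure of the component of $\{x\in\bar\Omega\,|\,|q(x,t_0)|<\delta\}$ that contains it. By (\ref{small}), $\sigma$ can be inverted on the range of $u_x$ in a relative neighborhood of $[x_1,x_2]\times\{t_0\}$. There $u_{xx}$ and $u_t$ are bounded, so $u_x$ is H\"older continuous by interpolation. Apply local Schauder theory, up to the lateral boundary, first to $u_t=\sigma'(u_x)u_{xx}$ and then to the equation for $u_x$. It gives $u_x\in C^{2,1}$ in that neighborhood.

Thus $q=\sigma(u_x)$ solves $q_t=\sigma'(u_x)q_{xx}$ there, with a coefficient as in Theorem \ref{t:ang}. Each $x_i$ either lies on $\partial\Omega$ or has $|q(x_i,t_0)|=\delta$. Theorem \ref{t:ang}, applied on a short time interval ending at $t_0$, shows that the given zero is isolated. By compactness, $q(t_0)$ has finitely many zeros. Between consecutive ones, $v(t_0)$ is strictly convex or strictly concave, so it too has finitely many zeros.
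\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
The function $v$ in (\ref{v}) solves $v_t=av_{xx}$ with $a=\sigma(u_x)/u_x$, read as $\sigma'(0)$ where $u_x=0$. We have $a\le\Lambda$, and $a$ has a positive lower bound on each $\Omega_\tau$ with $\tau<T$.

Choose a good time $t_0>0$ so small that $\|u(t)-\bar u_0\|_1\ge\frac12\|u_0-\bar u_0\|_1$ on $[0,t_0]$. By Lemma \ref{l:zeros}, Lemma \ref{l:det} applies on $[t_0,\tau]$, with constants independent of $\tau<T$. Since $\|v(t)\|_\infty\le\|u(t)-\bar u_0\|_1$, the lower bound follows. If $u_0$ is monotone, then $v_0\not\equiv0$ is convex or concave. Hence $|v_0|\ge c_0\sin(\pi x/L)$, and the last part of Lemma \ref{l:det} applies with $t_0=0$.
\end{proof}

\section{Construction of subsolutions}\label{s:sub}

\begin{pro}\label{p:sub}
Given $T$ and $R$ as in Theorem \ref{t:main}, there exist a subsolution $(u^*,q^*)$ and $t_*\in(0,T)$ such that:
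\begin{itemize}
\item[(i)] for each $t\in[t_*,T)$, there is $x\in Q_t$ with $|G(q^*(x,t))|>R(t)$,
\item[(ii)] $E^*(t)\to0$ as $t\nearrow T$, and $\|u^*(t)-\bar u_0\|_\infty^2+E^*(t)\le Ce^{-2\gamma_0t}$ if $T=\infty$,
\item[(iii)] $q^*(0)=\sigma(u_0')$ if $\sigma$ is regular and $u_0\in C^4(\bar\Omega)$ is transcritical.
\end{itemize}
\end{pro}

We shall take $u^*$ to solve (\ref{PA}) and put $q^*=A(x,t,w)$, where $w=u_x^*$. The flux $A$ is built successively in time. It depends on $s$ alone, except during short switches. Set
\[
M=\|u_0'\|_\infty+1,\qquad p_0=\|v_0\|_\infty/L^2.
\]
Since $\|f\|_\infty\le L^2\|f''\|_\infty/8$ when $f|_{\partial\Omega}=0$, we have $\|u_0'\|_\infty\ge8p_0>0$.

\subsection*{Modified fluxes}

Let $I$ be a compact interval with $0$ in its interior. A \emph{modified flux on $I$} is a function $A\in C^3(\R)$, with $A'>0$ and $A(s)=s$ for large $|s|$, such that
\[
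A=\sigma\mbox{ on }C_A,\qquad(s,A(s))\in U\mbox{ for }s\in I\setminus C_A.
\]
Here the \emph{core} $C_A=[\rho_-,\rho_+]$ satisfies $s_1<\rho_-<0<\rho_+<s_2$. If $\sigma$ is regular, we also require $A\in C^\infty$ and
\[
\kappa_A(s):=\frac{d^2}{ds^2}V(s,A(s))-A'(s)>0\quad\mbox{on }I\setminus C_A.
\]
Note that $\kappa_A=0$ on $C_A$. Suppose $\sigma$ is regular, the flux in (\ref{PA}) is such an $A$, and the range of $w(t)$ lies in $I$ but not in $C_A$. Then integration by parts gives
\begin{equation}\label{frozen}
S^*(t)=\int_\Omega\kappa_A(w)A'(w)w_x^2\,dx>0.
\end{equation}

\begin{lem}\label{l:flux}
\emph{(a)} There are modified fluxes on $[-M,M]$ with $\max_{[-M,M]}|A|$ arbitrarily small, hence with arbitrarily small core. If $\sigma$ is regular, they can be chosen so that
\begin{equation}\label{flat}
sV_r(s,A(s))>0\quad\mbox{for }p_0\le|s|\le M.
\end{equation}

\emph{(b)} Let $I\subset(s_1,s_2)$ contain $[-\rho,\rho]$ in its interior, where $\rho>0$. There are modified fluxes on $I$ with core $[-\rho,\rho]$ that are arbitrarily close to $\sigma$ in $C^1(I)$.
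\end{lem}

\begin{proof}
We treat $s\ge0$; for $s\le0$, replace $\sigma$ by $-\sigma(-\,\cdot\,)$. It suffices to define $A$ on the given interval and then extend it. We take $A(s)=\sigma(y(s))$, with $y(s)=s$ on $[0,\rho]$. In the regular case put $\mu=m\circ\sigma$. Then $V(s,A(s))=W(y)+\mu(y)(s-y)$, and differentiation gives
\begin{equation}\label{kappa}
\kappa_A=-y''\big[\mu-\sigma-\mu'(s-y)\big]+(2\mu'-\sigma')y'(1-y')+\mu''(y')^2(s-y).
\end{equation}
Here $\mu,\sigma$ and their derivatives are evaluated at $y$, and $(s-y)$ is a factor.

(a) Take $\rho>0$ small. In the regular case we may arrange $\mu'(\rho)>\sigma'(\rho)$, because $\mu-\sigma$ is positive on $(0,s_2)$ and tends to $0$ at $0$. For small $\delta>0$, let $y'$ be smooth and nonincreasing, with $0<y'<1$ for $s>\rho$ and $y'=\delta/M$ for $s\ge\rho+\delta$. Then $y\le\rho+2\delta$ on $[0,M]$. So $A$ is small, and $0<A<\sigma$ on $(\rho,M]$.

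Let $\sigma$ be regular. Where $y''\ne0$ we have $s-y\le\delta$, so the first term in (\ref{kappa}) is nonnegative for small $\delta$. For $s>\rho$, concavity gives $s-y\le(1-y')(s-\rho)$ and $y'\cdot(s-\rho)\le y-\rho\le2\delta$. The other two terms therefore add up to at least
\[
\big(2\mu'-\sigma'-2\delta|\mu''|\big)y'(1-y')>0
\]
for small $\delta$. Finally,
\[
\sigma'(y)V_r(s,\sigma(y))=\mu'(y)(s-y)-\mu(y)+\sigma(y).
\]
This is positive for $s\ge p_0$, since $\mu'(y)>\sigma'(0)/2$ and both $y$ and $\mu(y)$ are small.

(b) Take $y=s-\varepsilon f(s)$, where $f=0$ on $[0,\rho]$ and $f'(s)=e^{ks-1/(s-\rho)}$ for $s>\rho$. Then $f''\ge kf'$ and $f\le sf'$. Only the sign of $\kappa_A$ needs checking. We have $\mu-\sigma\ge2c>0$ on $[\rho,\max I]$. So (\ref{kappa}) gives $\kappa_A\ge\varepsilon f'\cdot(ck-C)$ once $\varepsilon$ is small, with $C$ independent of $k$. Choose $k$ large and then $\varepsilon$ small.
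\end{proof}

\subsection*{Switching between fluxes}

Suppose $u^*$ has been constructed up to time $a\ge0$, and let $p=w(a)$. Let $A^1$ be a modified flux. Let $A^0$ be the sum of a modified flux and a $C^3$ function of $x$ that vanishes near the zeros of $p$. Assume that $(p,A^i(x,p))\in K\cup U$ on $\bar\Omega$ for $i=0,1$.

A \emph{path} is a continuous function $\zeta:\bar\Omega\times[0,1]\to[0,1]$ that is smooth on each of finitely many closed strips $\bar\Omega\times[\theta_i,\theta_{i+1}]$ covering its domain. The \emph{switch of length $h$ along $\zeta$} continues $u^*$ to $[a,a+h]$ with the flux
\[
A=(1-\zeta(x,\theta))A^0+\zeta(x,\theta)A^1,\qquad\theta=(t-a)/h.
\]
If $\sigma$ is regular, define
\[
\Phi(x,z)=V\big(p(x),(1-z)A^0(x,p(x))+zA^1(p(x))\big),\qquad F(\xi)=\int_\Omega\Phi(x,\xi(x))\,dx.
\]
Near the zeros of $p$ we have $\Phi=W(p)$, so $\Phi\in C^1(\bar\Omega\times[0,1])$. We call $\zeta$ \emph{descending} if $\frac d{d\theta}F(\zeta(\cdot,\theta))<0$ on each closed strip.

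\begin{lem}\label{l:switch}
As $h\to0$, we have $w\to p$ uniformly on $\bar\Omega\times[a,a+h]$. If $\sigma$ is regular and $\zeta$ is descending, then for each small $h$ the surplus $S^*$ is bounded and has a positive lower bound during the switch.
\end{lem}

\begin{proof}
The lower bound for $A_s$ and the bounds on the $(x,s)$-derivatives of $A$ do not depend on $h$. Since $w_x$ has mean zero, $\|w_x\|_\infty^2\le2\|w_x\|_2\|w_{xx}\|_2$. Multiplying (\ref{w}) by $w_{xx}$, we get
\[
\frac d{dt}\|w_x\|_2^2\le-c\|w_{xx}\|_2^2+C\int_\Omega|w_{xx}|(1+w_x^2)\,dx\le C\big(1+\|w_x\|_2^6\big).
\]
So $\|w_x\|_2$ and $\|u^*_t\|_2$ are bounded independently of small $h$. Then $\|u^*(t)-u^*(a)\|_2\le Ch$, and interpolation gives $w\to p$.

In the regular case, write $V(s,A)$ as $P(x,\theta,s)$. On each strip, $P$ is $C^2$ near $\{s=p(x)\}$, and $P_s(x,\theta,0)=0$ for $x\in\partial\Omega$. Hence
\[
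S^*=-\frac1h\int_\Omega P_\theta(x,\theta,w)\,dx+\int_\Omega(P_{sx}+P_{ss}w_x)u_t^*\,dx-\|u_t^*\|_2^2.
\]
The last two terms are $O(1)$. The first integral converges to $\frac d{d\theta}F(\zeta(\cdot,\theta))<0$, uniformly in $\theta$.
\end{proof}

Linear interpolation between two fluxes may have to climb an energy barrier. The next lemma avoids this by crossing the barrier on only a small set of points at a time.

\begin{lem}\label{l:path}
Suppose that $F(0)>F(1)$ and that each of $\Phi_z(\cdot,0)$ and $\Phi_z(\cdot,1)$ is negative somewhere. Then there is a descending path with $\zeta(\cdot,0)=0$, $\zeta(\cdot,1)=1$ and $\zeta\ge c\theta$ for some $c>0$.
\end{lem}

\begin{proof}
Choose smooth $\phi_0,\phi_1>0$ on $\bar\Omega$ with $\int_\Omega\Phi_z(x,i)\phi_i\,dx<0$. Put
\[
\zeta_0=\varepsilon\theta\phi_0,\qquad\zeta_1=1-\varepsilon(1-\theta)\phi_1,\qquad\Psi(\theta,z)=F\big((1-z)\zeta_0+z\zeta_1\big).
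\]
For a small fixed $\varepsilon>0$ we have $0\le\zeta_0\le\zeta_1\le1$ and, for all $\theta\in[0,1]$,
\[
\Psi_\theta(\theta,0),\ \Psi_\theta(\theta,1)\le-c<0,\qquad\Psi(\theta,1)<\Psi(\theta,0).
\]
Let $Z$ be smooth and nondecreasing, with $Z=0$ on $(-\infty,0]$ and $Z=1$ on $[\delta,\infty)$. For $2\delta\le l\le1$, let $Z_l$ be the $1$-periodic function equal to $Z(y)Z(l-y)$ on $[0,1]$. Define $\chi(y,\theta)$ on the three thirds of $0\le\theta\le1$ as follows. First interpolate linearly from $0$ to $Z_{2\delta}$. Next take $Z_l$, with $l$ increasing linearly from $2\delta$ to $1$. Finally interpolate linearly from $Z_1$ to $1$. Then
\[
\frac d{d\theta}\int_0^1\Psi(\theta,\chi)\,dy=\int_0^1\Psi_\theta(\theta,\chi)\,dy+\int_0^1\Psi_z(\theta,\chi)\chi_\theta\,dy.
\]
Since $\chi\in\{0,1\}$ outside a set of measure $2\delta$, the first term on the right is at most $-c+C\delta$. The second is $O(\delta)$ on the first and last thirds. On the middle third it equals $l'(\theta)(\Psi(\theta,1)-\Psi(\theta,0))<0$. Fix $\delta$ so that the sum is at most $-c/2$.

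Now let $\zeta=\zeta_0+\chi(nx,\theta)(\zeta_1-\zeta_0)$. By periodic averaging, $\frac d{d\theta}F(\zeta(\cdot,\theta))$ converges to the displayed derivative as $n\to\infty$, uniformly on each third. So $\zeta$ is descending for large $n$. The other properties are clear, since $\zeta\ge\zeta_0$.
\end{proof}

We turn to the proof of Proposition \ref{p:sub}.

\subsection*{The initial step}

We begin by reaching a flux $A_1$ from Lemma \ref{l:flux}(a). It can be taken as small as we wish, and we assume $C_{A_1}\subset(-p_0,p_0)$. If $\sigma$ is not regular, we use $A_1$ from $t=0$ on and put $h_1=0$.

If $\sigma$ is regular, we must start with $E^*(0)=\E(u_0)$. We do so by a switch to $A^1=A_1$ of arbitrarily small length $h_1$. Here $p=u_0'$, and by (\ref{V1}) we may assume
\begin{equation}\label{below}
F(1)=\int_\Omega V(p,A_1(p))\,dx<\E(u_0).
\end{equation}

\subsubsection*{Case 1: $u_0\in C^4(\bar\Omega)$ is transcritical}
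Fix a modified flux $\hat A$ on $[-M,M]$ and $\eta>0$ with $[-3\eta,3\eta]\subset C_{\hat A}$. Then choose $A_1$ with core in $(-\eta,\eta)$. Let
\[
A^0(x,s)=\hat A(s)+(\sigma-\hat A)(p(x)).
\]
Then $A^0(x,p)=\sigma(p)$ and $F(0)=\E(u_0)$. By (\ref{V2}), $\Phi_z(x,0)<0$ where $p\notin[s_1,s_2]$. By (\ref{flat}), $\Phi_z(x,1)<0$ where $|p|\ge p_0$. We switch along the path given by Lemma \ref{l:path}, so that $q^*(0)=\sigma(u_0')$.

We must check that $(w,q^*)\in K\cup U$. As $p\in C^2(\bar\Omega)$, the maximum principle for (\ref{w}), with barriers $p\pm Ct$, gives $|w-p|\le Ct$ with $C$ independent of $h_1$. Moreover,
\[
\sigma(w)-q^*=(1-\zeta)\big[(\sigma-\hat A)(w)-(\sigma-\hat A)(p)\big]+\zeta\,(\sigma-A_1)(w).
\]
Let $h_1$ be small. Where $|p|\le2\eta$, the bracket vanishes, and $q^*=(1-\zeta)\sigma(w)+\zeta A_1(w)$. Where $|p|\ge2\eta$, the bracket is $O(t)$, whereas the last term has the sign of $w$ and modulus at least $ct/h_1$. There $q^*$ is also close to a convex combination of $\sigma(p)$ and $A_1(p)$, so it has the sign of $w$ and stays away from $0$. Hence $(w,q^*)\in U$ at those points for $0<t\le h_1$.

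\subsubsection*{Case 2: all other data}
Take a continuous $\phi\ge0$, $\phi\not\equiv0$, with compact support in $\{x\,|\,p(x)\in(s_1,s_2)\setminus\{0\}\}$. By (\ref{V2}), the function $q_0=(1-\varepsilon\phi)\sigma(p)$ satisfies $\int_\Omega V(p,q_0)\,dx>\E(u_0)$ for a small $\varepsilon>0$. Fix $\eta\in(0,p_0)$ such that
\[
\int_{\{|p|\ge2\eta\}}V(p,q_0)\,dx>\E(u_0).
\]
Choose $A_1$ with core in $(-\eta,\eta)$ and with $|A_1(p)|<|q_0|$ where $|p|\ge\eta$.

Cut off $q_0-A_1(p)$ between the levels $|p|=\eta$ and $|p|=2\eta$, multiply it by a constant slightly below $1$, and mollify. This gives $f\in C_c^\infty(\{|p|>\eta\})$ such that
\begin{gather*}
(p,A_1(p)+f)\in U\mbox{ where }|p|\ge\eta,\qquad pf>0\mbox{ where }|p|\ge2\eta,\\
\int_\Omega V(p,A_1(p)+f)\,dx>\E(u_0).
\end{gather*}
By (\ref{below}), there is $\lambda\in(0,1)$ at which the function $\lambda\mapsto\int_\Omega V(p,A_1(p)+\lambda f)\,dx$ exceeds $\E(u_0)$ and has positive derivative. Put $A^0=A_1+\lambda f$. Then $F(0)>\E(u_0)>F(1)$ and $\int_\Omega\Phi_z(x,0)\,dx<0$. Also $\Phi_z(x,1)<0$ at a maximum point of $|p|$, by (\ref{flat}).

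Lemma \ref{l:path} provides a descending path. We discard its part before $F$ reaches the value $\E(u_0)$, reparametrize the rest affinely, and switch along it. Where $|p|<\eta$, the flux is $A_1$. Where $|p|\ge\eta$, Lemma \ref{l:switch} shows that $(w,q^*)$ stays in a compact subset of $U$ for small $h_1$.

\smallskip
In both cases, Lemma \ref{l:switch} gives (S3) on $[0,h_1]$. We also have $|w|\le M$ and $Q_t=\{x\,|\,w(x,t)\notin C_{A_1}\}$ for $0<t\le h_1$, and (S1) and (S2) hold there.

\subsection*{Setup for iteration}

We shall choose times $0=t_0<t_1<\cdots$ tending to $T$, and modified fluxes $A_j$ with decreasing cores. We keep $A_1$ on $[h_1,t_1]$. For $j\ge2$, we switch from $A_{j-1}$ to $A_j$ on $[t_{j-1},t_{j-1}+h_j]$, along a path from $0$ to $1$ with $\zeta\ge c\theta$. We then keep $A_j$ until $t_j$. The resulting flux is locally Lipschitz in $t$. We shall ensure that:
\begin{itemize}
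\item[(A)] on $[t_{j-1},t_j]$, the range of $w(t)$ lies in the interval on which the fluxes in use are modified fluxes, but not in $C_{A_j}$,
\item[(B)] for $j\ge2$, both endpoints $\rho$ of $C_{A_j}$ satisfy $|G(\sigma(\rho))|>\max_{[0,t_j]}R$,
\item[(C)] if $\sigma$ is regular, each path is descending and $h_j$ is small enough for Lemma \ref{l:switch}.
\end{itemize}
Granting this, we have $(w,q^*)\in K\cup U$ and
\[
Q_t=\{x\,|\,w(x,t)\notin C_{A_j}\}\ne\emptyset\quad(t_{j-1}<t\le t_j).
\]
Condition (S2) follows from (A), the uniform continuity of $w$ on compact sets, and the monotonicity of the fluxes. Condition (S3) follows from (C) and (\ref{frozen}). At a boundary point of $Q_t$ we have $q^*=\sigma(\rho)$ for an endpoint $\rho$ of $C_{A_j}$. So (B) gives assertion (i) with $t_*=t_2$. Assertion (iii) was obtained in Case 1. It remains to make the choices and to prove (ii).

\subsection*{The case $T<\infty$}

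Let $t_j=(1-2^{-j})T$, and take every $A_j$ from Lemma \ref{l:flux}(a). Choose $A_j$ and then $h_j<t_j-t_{j-1}$ so small that (B) holds, the $j$th switch changes $w$ by less than $2^{-j}$, and
\[
h_j\max_\R|\sigma|+T\max_{[-M,M]}|A_j|\le2^{-j-1}\|v_0\|_\infty\qquad(j\ge1).
\]
Then $|w|\le M$ at all times. The potential $v^*=\int_0^x(u^*-\bar u_0)\,dy$ satisfies $v^*_t=q^*$, so $\|v^*(t)-v_0\|_\infty\le\frac12\|v_0\|_\infty$. Hence $\|w(t)\|_\infty\ge4p_0$, which gives (A).

If $\sigma$ is not regular, take $\zeta=\theta$. If it is, take $A_j$ $(j\ge2)$ so small that also $F(1)<F(0)$, which is possible by (\ref{V1}), and $|A_j(s)|<|A_{j-1}(s)|$ for $p_0\le|s|\le M$. By (\ref{flat}), both $\Phi_z(x,0)$ and $\Phi_z(x,1)$ are negative where $|p|\ge p_0$. Lemma \ref{l:path} then supplies the path for (C).

Finally, $\|q^*(t)\|_\infty\to0$ as $t\nearrow T$, so $E^*(t)\to0$ by (\ref{V1}).

\subsection*{The case $T=\infty$}

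Let $I\subset(s_1,s_2)\cap[-M,M]$ be a compact interval containing $C_{A_1}$ in its interior. In the regular case, (\ref{V2}) lets us take $I$ so close to $C_{A_1}$ that $A=A_1$ satisfies
\begin{equation}\label{shallow}
sV_r(s,r)<0\quad\mbox{for $s\in I\setminus C_A$ and $r$ between $A(s)$ and $\sigma(s)$.}
\end{equation}
Under the flux $A_1$, the range of $w(t)$ shrinks continuously to $\{0\}$. So there is $t_1>h_1$ at which it lies in $I$ but not in $C_{A_1}$. Put $t_j=t_1+j-1$.

Theorem \ref{t:ang}, applied to $q^*=A_1(w)$, shows that $w(t_1)$ has finitely many zeros. The same then holds for $v^*(t_1)$. Every continuation of the kind considered here satisfies $v_t^*=av^*_{xx}$ with $a\le\Lambda$ and $a$ bounded away from $0$ on bounded time intervals. By Lemma \ref{l:det},
\[
\|w(t)\|_\infty\ge ce^{-\gamma t}\quad(t\ge t_1),
\]
where $c,\gamma>0$ \emph{do not depend on any later choice}.

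For $j\ge2$, fix $0<\rho_j<ce^{-\gamma t_j}$ so small that $[-\rho_j,\rho_j]\subset C_{A_{j-1}}$ and (B) holds for this core. This secures (A). By Lemma \ref{l:flux}(b), choose $A_j$ with this core and so close to $\sigma$ that
\begin{equation}\label{close}
|A_j'(s)-\sigma'(s)|\le2^{-j}\min_I\sigma',\qquad V(s,r)\le2W(s)
\end{equation}
for all $s\in I$ and all $r$ between $A_j(s)$ and $\sigma(s)$. Use the path $\zeta=\theta$.

In the regular case, let $p=w(t_{j-1})$. Property (\ref{shallow}) for $A_{j-1}$ shows that
\[
\theta\mapsto\int_\Omega V\big(p,(1-\theta)A_{j-1}(p)+\theta\sigma(p)\big)dx
\]
has negative derivative on $[0,1]$. If $A_j$ is close enough to $\sigma$, the path $\zeta=\theta$ is therefore descending, and by (\ref{V2}) property (\ref{shallow}) holds for $A_j$. This gives (C) and continues the induction.

For $t\ge t_2$, the flux does not depend on $x$. With $\underline a(t)=\min_xA_s(t,w(x,t))$, we have
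\[
\frac12\frac d{dt}\|w\|_2^2\le-\underline a\,\|w_x\|_2^2\le-\underline a\,\frac{\pi^2}{L^2}\|w\|_2^2.
\]
By (\ref{close}), $\underline a\ge\frac12\min_I\sigma'$. So $\|w(t)\|_2^2$ and $\int_t^{t+1}\|w_x\|_2^2$ decay exponentially, and $\|w\|_\infty\le\sqrt L\|w_x\|_2$ is integrable in time. But (\ref{close}) also gives $\underline a\ge\sigma'(0)-C\|w\|_\infty-C2^{-t}$. Consequently $\|w(t)\|_2\le Ce^{-\gamma_0t}$.

For $t\ge t_2$, (\ref{close}) gives $E^*\le2\int_\Omega W(w)\,dx\le C\|w\|_2^2$. Also $\|u^*-\bar u_0\|_\infty\le\sqrt L\|w\|_2$. This proves (ii) and completes the proof of Proposition \ref{p:sub}.\qed

\section{Anomalous blow-up with the energy identity}\label{s:baire}

We now prove Theorem \ref{t:main}. Take the subsolution of Proposition \ref{p:sub} and the space $\mathfrak X$ of Subsection \ref{s:class}. The function $\epsilon$ will be specified below.

\subsection*{Baire's category method}

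On $\mathcal A$ we have $|q|\ge|q^*|/2$, and $|u_x|\le|G(q)|$ in $Q$. By (S2) and $|u_t|\le B$, the functions $u$ are uniformly Lipschitz on each $\bar\Omega_\tau$ with $\tau<T$. This bound passes to $\mathfrak X$. So do the weak formulation with $q$ in place of $\sigma(u_x)$, the equality $(u,q)=(u^*,q^*)$ outside $Q$, and the nonnegativity of the integrand of $J$ on every time slice.

Suppose $(u_n,q_n)\to(u,q)$ in $\mathfrak X$ and $t_n\to t\in[0,T)$. Then $q_n(t_n)\to q(t)$ uniformly and $(u_n)_x(t_n)\to u_x(t)$ weakly$^*$ in $L^\infty(\Omega)$. Now
\begin{equation}\label{affine}
E(t)=\int_\Omega\big(\chi_QV(u_x,q)+(1-\chi_Q)W(u_x^*)\big)dx
\end{equation}
is affine in $u_x$, and $J$ is concave in $u_x$. Hence $E$ is continuous and $J$ is upper semicontinuous on $\mathfrak X\times[0,T)$. It follows that $J_I$ and $H_I$ are upper semicontinuous on $\mathfrak X$. In the regular case $H_I>0$ on $\mathcal A$, so $H_I\ge0$ on $\mathfrak X$.

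Let $\mathfrak S$ be the intersection of the sets $\{J_I<1/n\}$ and, if $\sigma$ is regular, the sets $\{H_I<1/n\}$, over all $n\ge1$ and all compact intervals $I\subset(0,T)$ with rational endpoints. These sets are open, and they are dense by Lemma \ref{l:density}. By Baire's theorem, $\mathfrak S$ is dense in $\mathfrak X$.

\subsection*{Solutions from $\mathfrak S$}

Let $(u,q)\in\mathfrak S$. For \emph{every} $t\in(0,T)$ we have $J(t)=0$. Hence $q(t)=\sigma(u_x(t))$ a.e.\ in $\Omega$, and
\begin{equation}\label{true}
\E(u(t))=E(t).
\end{equation}
In particular, $u$ is a weak solution. It equals $u^*$ outside $Q$. By (S2), the set $O=(\R\times(-\infty,T))\setminus\bar Q$ is as required in (1).

The equality $J=0$ can be written as
\[
\|u_x(t)\|_2^2=\int_\Omega\Big(\chi_Q\big[(g(q)+G(q))u_x-g(q)G(q)\big]+(1-\chi_Q)(u_x^*)^2\Big)dx.
\]
The right side is continuous in $t$. As $u_x(t)$ is weakly continuous and locally bounded in $L^\infty(\Omega)$, it is continuous on $(0,T)$ in every $L^p(\Omega)$ with $p<\infty$. This proves (1). Under the hypotheses of (6), Proposition \ref{p:sub}(iii) gives $J(0)=0$, and the same argument proves (6).

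If $\sigma$ is regular, then $H_I=0$ for all $I$ with rational endpoints. Since $E$ is continuous on $[0,T)$ and $E(0)=E^*(0)=\E(u_0)$, property (5) follows from (\ref{true}).

\subsection*{Blow-up and energy estimates}

We impose locally finitely many smallness conditions on $\epsilon$.

Let $t_0\in[t_*,T)$. By Proposition \ref{p:sub}(i), there is a closed rectangle $\Sigma\times I\subset Q$, with $t_0$ interior to $I$, on which $|G(q^*)|>R$. On this rectangle $u_x^*-g(q^*)$ has one strict sign. If $\epsilon$ is small on $I$, then every pair in $\mathfrak X$ satisfies
\[
|G(q)|>R\mbox{ on }\Sigma\times I,\qquad\int_\Sigma(u_x-g(q))\,dx\ne0\mbox{ for }t\in I.
\]
For a pair in $\mathfrak S$ and any $t\in I$, it follows that $u_x=G(q)$ on a subset of $\Sigma$ of positive measure. A locally finite cover of $[t_*,T)$ by such intervals $I$ gives (2).

The weak continuity of (\ref{affine}) shows that, for each compact $I\subset[0,T)$, $\sup_{\mathfrak X}\max_I|E-E^*|\to0$ as $\max_I\epsilon\to0$. We can thus choose $\epsilon$ so that
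\[
\|u(t)-u^*(t)\|_\infty+|E(t)-E^*(t)|\le\min\{T-t,e^{-2\gamma_0t}\}
\]
on $\mathfrak X\times[0,T)$. Then (3) and (4) follow from (\ref{true}) and Proposition \ref{p:sub}(ii).

\subsection*{Infinitely many solutions}

If the dense set $\mathfrak S$ were finite, it would equal $\mathfrak X$. It would then contain $(u^*,q^*)$, for which $J>0$ on $(0,T)$, a contradiction. Since $q=\sigma(u_x)$ on $\mathfrak S$, different pairs have different first components. Theorem \ref{t:main} is proved.\qed

\section{Proof of density lemma}\label{s:density}

Fix $(u,q)\in\mathcal A$ and a compact interval $I\subset(0,T)$. We use perturbations $(\tilde u,\tilde q)=(u+\psi_x,q+\psi_t)$ that depend on a large frequency $k$, have fixed compact support in $Q$, and converge uniformly to $(u,q)$ as $k\to\infty$. Tildes mark the perturbed quantities, and all $o(1)$ terms are uniform in $x$ and $t$.

We repeatedly use the following form of the Riemann--Lebesgue lemma. If $f$ is continuous on $\bar\Omega\times I'$, with $I'$ compact, and $Z$ is continuous and periodic with mean zero, then
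\begin{equation}\label{RL}
\sup_{t\in I',\ \xi\in\R}\Big|\int_\Omega f(x,t)Z(kx+\xi)\,dx\Big|\to0\quad\mbox{as }k\to\infty.
\end{equation}
When time derivatives occur, we apply it on each of the finitely many stages that meet the support of $\psi$.

\subsection*{Step 1: oscillations of the slope}

Let $d=\operatorname{dist}(u_x,\{g(q),G(q)\})$ in $Q$ and $d=0$ elsewhere. This function is continuous for $t>0$, by (S2). Given $\eta>0$, we can thus choose $b\in C_c^\infty(Q)$ with $0\le b<d$ in $Q$ and
\[
\|b(t)\|_2^2\ge\tfrac14\|d(t)\|_2^2-\eta\quad(t\in I).
\]
Let $\psi=k^{-2}b\sin kx$. Then $\psi_x,\psi_t,\psi_{xt},\psi_{tt}=o(1)$, while
\[
\psi_{xx}=-b\sin kx+o(1),\qquad\psi_{xxt}=-b_t\sin kx+o(1).
\]
For large $k$, the pointwise conditions in the definition of $\mathcal A$ are preserved.

If $\sigma$ is regular, we also have
\[
\tilde E-E=\int_\Omega\big(V(u_x,q+\psi_t)-V(u_x,q)+m(q+\psi_t)\psi_{xx}\big)dx.
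\]
Differentiating and using (\ref{RL}), we obtain
\[
\tilde E'-E'=-\int_\Omega(m(q)b)_t\sin kx\,dx+o(1)=o(1).
\]
Since $\|\tilde u_t\|_2^2=\|u_t\|_2^2+o(1)$, it follows that $(\tilde u,\tilde q)\in\mathcal A$ for large $k$.

By (\ref{RL}), $\tilde J=J-\frac12\|b\|_2^2+o(1)$. On $I$ we have $J\le C\|d\|_2$, with $C$ the same for all pairs in $\mathcal A$. So for large $k$,
\[
\tilde J\le J-cJ^2+\eta\quad\mbox{on }I,
\]
where $c>0$ does not depend on the pair. Take $\eta<\min\{\delta/2,c\delta^2/8\}$. At each $t\in I$ we then have either $\tilde J<\delta$ or $\tilde J\le J-c\delta^2/8$. Finitely many repetitions, each arbitrarily small in the uniform norm, give $J_I<\delta$. This proves the first assertion of Lemma \ref{l:density}.

\subsection*{Step 2: amplitude of the velocity oscillations}

From now on $\sigma$ is regular. By (\ref{B}) and $\|u_t\|_2^2<N$,
\[
\int_{Q_t}(B-|u_t|)^2\,dx\ge4N(t)\quad(t\in I).
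\]
Exhausting $Q$ by compact sets and using the compactness of $I$, we find $\beta\in C_c^\infty(Q)$ with $0\le\beta<B-|u_t|$ and $\|\beta(t)\|_2^2>N(t)$ on $I$.

The surplus $S$ is piecewise continuous, $0<\inf_IS$, $S<N$, and $H_I=\int_IS\,dt$. Approximate $\sqrt S/\|\beta\|_2$ from below in $L^2(I)$ by a smooth $\lambda\ge0$ supported in the interior of $I$. Then $b=\lambda(t)\beta$ can be made to satisfy
\begin{equation}\label{amp}
0\le b<B-|u_t|,\qquad\|b(t)\|_2^2\le S(t),\qquad\int_I\|b\|_2^2\,dt>\tfrac23H_I.
\end{equation}
Let $\psi=k^{-3}b\sin\vartheta$, where $\vartheta=kx+k^2t$. Then $\psi_x,\psi_t,\psi_{xx}=o(1)$ and $\psi_{xt}=-b\sin\vartheta+o(1)$. So the pointwise conditions in $\mathcal A$ hold for large $k$, and (\ref{RL}) gives
\begin{equation}\label{kin}
\|\tilde u_t\|_2^2=\|u_t\|_2^2+\tfrac12\|b\|_2^2+o(1).
\end{equation}

\subsection*{Step 3: effect on the energy}

We claim that again $\tilde E'=E'+o(1)$. Write $Y=(u_x,q)$, $y=(\psi_{xx},\psi_t)$ and $y_0=b\,(-\sin\vartheta,\cos\vartheta)$. Then
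\[
y=k^{-1}y_0+O(k^{-2}),\qquad y_t=k\,\partial_\vartheta y_0+O(1).
\]
The function $V$ is smooth near the values of $Y$ on the support of $b$. Taylor's formula gives
\begin{align*}
\tilde E'-E'&=\int_\Omega\Big(\big(DV(Y+y)-DV(Y)\big)\cdot Y_t+DV(Y+y)\cdot y_t\Big)dx\\
&=\int_\Omega DV(Y)\cdot y_t\,dx+\frac12\int_\Omega\partial_\vartheta\big(D^2V(Y)[y_0,y_0]\big)dx+O(k^{-1}).
\end{align*}
The second integrand is a trigonometric polynomial in $\vartheta$ with mean zero and continuous coefficients. Its integral is $o(1)$ by (\ref{RL}).

The components of $y_t$ are finite sums of terms $k^jf\sin\vartheta$ and $k^jf\cos\vartheta$, with $j\le1$ and $f\in C_c^\infty(Q)$. Since $DV(Y)$ is $C^1$ in $x$, one integration by parts in $x$ followed by (\ref{RL}) shows that the first integral is also $o(1)$. This proves the claim.

\subsection*{Step 4: conclusion}

By Step 3 and (\ref{kin}), $\tilde S=S-\frac12\|b\|_2^2+o(1)$ on $I$, and nothing changes at other times. By (\ref{amp}), for large $k$ we have $\tilde S>0$, $-\tilde E'<N$ and $\tilde H_I<\frac23H_I$. In particular $(\tilde u,\tilde q)\in\mathcal A$. Finitely many repetitions, each arbitrarily small in the uniform norm, give $H_I<\delta$. Lemma \ref{l:density} is proved.\qed

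\end{document}
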